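\documentclass[a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Rnon}{{\mathbb{R}^+_0}}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Alg}{\mathcal{A}_\opL}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[The converse to Hulanicki's theorem up to a change of variable]{The converse to Hulanicki's theorem, up to a change of variable, for all sub-Laplacians on noncompact groups of polynomial growth}
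\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\opL$ be an arbitrary sub-Laplacian on a noncompact connected Lie group of polynomial growth. We construct a smooth tempered change of variable $\psi$ of the half-line, equal to the identity off a set of arbitrarily small measure, such that $F\circ\psi$ is a Schwartz function whenever $F$ is continuous and $F(\opL)$ has a Schwartz convolution kernel. For a class of sub-Laplacians we identify these multipliers up to finite codimension, by means of a polynomial change of variable. We also show that no change of variable is needed on a class of groups which is strictly larger than the one treated by Martini, Ricci and Tolomeo.
\end{abstract}

\maketitle

\section{Introduction}

A radial function on $\RR^n$ is in the Schwartz class exactly when its Fourier transform is a Schwartz function of $|\xi|^2$. This is a statement about the functional calculus of the Laplacian, and each of its two implications makes sense on other groups.

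Let $G$ be a connected Lie group of polynomial growth and let $\opL=-\sum_j X_j^2$ be a sub-Laplacian, so the $X_j$ are left-invariant vector fields that generate the Lie algebra. The Schwartz class $\Sz(G)$ consists of the smooth functions whose left-invariant derivatives are integrable against all powers of a word length. We write $\Sz(\Rnon)$ for the space of restrictions of Schwartz functions to $\Rnon=[0,\infty)$, and $\Kern_{F(\opL)}$ for the convolution kernel of $F(\opL)$. Our object of study is the algebra
\[
\Alg=\{F:\Rnon\to\CC \text{ bounded and continuous} : \Kern_{F(\opL)}\in\Sz(G)\}.
\]
Hulanicki's theorem \cite{Hu}, in the form given in \cite[Theorem 1.1]{MRT}, says that $\Sz(\Rnon)\subseteq\Alg$. Martini, Ricci and Tolomeo \cite{MRT} considered the converse inclusion
\begin{equation}\tag{A}\label{st:A}
\Alg\subseteq\Sz(\Rnon).
\end{equation}
They proved it for all sub-Laplacians on groups that have $\RR$ or the plane motion group $\mathrm{SE}(2)$ as a quotient. Related questions on nilpotent groups are studied by Calzi \cite{C1,C2} and by Calzi and Ricci \cite{CR}. The hypothesis of \cite{MRT} covers the noncompact solvable groups, but it excludes every perfect group, such as $\mathrm{SE}(n)$ for $n\geq3$.

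Operators of higher order suggest what to look for in general. If $p(t)=1+(t-1)^3$, then the continuous multipliers of $p(-\partial_x^2)$ with kernel in $\Sz(\RR)$ are those with $F\circ p\in\Sz(\Rnon)$, and they may behave like $(\lambda-1)^{1/3}$. Fractional powers also appear, at the origin, in Calzi's theorem on homogeneous operators on $\RR^n$ \cite[Section 3]{C2}. Our main result is that, once a change of variable is allowed, the converse holds with no assumption on the sub-Laplacian and no assumption on the group except noncompactness.

\begin{thm}\label{thm:main}
Let $\opL$ be a sub-Laplacian on a noncompact connected Lie group $G$ of polynomial growth, and let $\varepsilon>0$. There is an increasing bijection $\psi:\Rnon\to\Rnon$ such that:
\begin{enumerate}
\item $\psi$ is smooth, and each of its derivatives has at most polynomial growth;
\item $\psi(\lambda)=\lambda$ outside an open set of Lebesgue measure less than $\varepsilon$;
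\item $F\circ\psi\in\Sz(\Rnon)$ for all $F\in\Alg$.
\end{enumerate}
Moreover, for all $F\in\Alg$, $k\geq1$ and $N\in\NN$,
\begin{equation}\label{eq:integral}
\int_0^\infty(1+\lambda)^N\,|F^{(k)}(\lambda)|^{1/k}\,d\lambda<\infty.
\end{equation}
\end{thm}

In particular, each $F\in\Alg$ agrees with a Schwartz function off a small set that does not depend on $F$. Noncompactness is necessary: on a compact group the spectrum is discrete, and $F$ can be changed at will between eigenvalues.

The derivatives in \eqref{eq:integral} exist off a discrete set. This is part of the next result, which determines the germs of the elements of $\Alg$ up to finitely many Taylor coefficients.

\begin{thm}\label{thm:local}
Let $G$ and $\opL$ be as in Theorem \ref{thm:main}. There are a set $Z_\opL\subseteq(0,\infty)$ without finite accumulation points and, for each $z\in Z_\opL$, an odd integer $m_z\geq3$ and an integer $n_z\geq0$, with the following properties.
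\begin{enumerate}
\item Every $F\in\Alg$ is smooth on $\Rnon\setminus Z_\opL$, and $t\mapsto F(z+t^{m_z})$ is smooth near $0$ for all $z\in Z_\opL$.
\item If a compactly supported function $F$ has the smoothness described in \textup{(i)}, and $F(z+t^{m_z})=O(|t|^{n_z})$ for all $z\in Z_\opL$, then $F\in\Alg$.
\end{enumerate}
\end{thm}

More can be said under an algebraic condition on $\opL$. By a \emph{motion quotient} of $G$ we mean a surjective homomorphism $G\to V\rtimes K$, where $V\neq0$ is a Euclidean space and $K$ is a closed connected subgroup of $\mathrm{SO}(V)$ acting irreducibly. Every noncompact $G$ has one (Proposition \ref{prp:quotient}). Let $(v_j,Y_j)\in V\oplus\lie k$ be the image of $X_j$. We call $\opL$ \emph{split} if, for some motion quotient, the span of the $(v_j,Y_j)$ contains all the $(v_j,0)$. We call $\opL$ \emph{decoupled} if, for some motion quotient, $\sum_jY_j\otimes v_j=0$.

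For instance, a sum of squares of infinitesimal rotations and translations generating $\lie{se}(n)$ is decoupled. Every sub-Laplacian with the same horizontal space is split, and so is every elliptic sub-Laplacian on any $G$.

\begin{thm}\label{thm:split}
Let $G$ and $\opL$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\opL$ is split, then $Z_\opL$ is finite, and there is a strictly increasing polynomial $p$, with $p(0)=0$, such that $F\mapsto F\circ p$ maps $\Alg$ onto a closed subalgebra of finite codimension of $\Sz(\Rnon)$.
\item If $\opL$ is decoupled, then \eqref{st:A} holds.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:groups}
Let $G$ be a connected Lie group of polynomial growth. Suppose that $G$ has a quotient $V^m\rtimes K$, where $K\subseteq\mathrm{SO}(V)$ is closed, connected and irreducible, $m\geq1$, and
\[
m>(\dim K-1)\dim V.
\]
Then \eqref{st:A} holds for every sub-Laplacian on $G$.
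\end{cor}

The case $\dim K\leq1$ is \cite[Theorem 1.2]{MRT}. The corollary also applies to perfect groups, for example to $(\RR^3)^7\rtimes\mathrm{SO}(3)$.

Let us state the limits of these results. We do not claim \eqref{st:A} in general, and examples with $Z_\opL\neq\emptyset$ are not discussed here. When $\opL$ is not split, we have not been able to decide whether $Z_\opL$ is finite, or whether a polynomial change of variable suffices.

As in \cite{MRT}, we recover $F$ from the low eigenvalues of $\opL$ in a one-parameter family of representations of a quotient. The link is the following result, which is \cite[Proposition 1.5]{MRT} and goes back to \cite{LM}. Here $\pi(f)=\int_Gf(y)\pi(y^{-1})\,dy$.

\begin{prp}\label{prp:LM}
Let $F$ be bounded and continuous, with $\Kern_{F(\opL)}\in L^1(G)$. Then $\pi(\Kern_{F(\opL)})=F(d\pi(\opL))$ for every unitary representation $\pi$ of $G$.
\end{prp}

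For $\mathrm{SE}(2)$ this leads to Mathieu operators, whose lowest eigenvalue is simple and increases with the parameter. In general it leads to subelliptic magnetic Schr\"odinger operators on $K$. The lowest eigenvalue of a magnetic operator may be multiple, and it need not be monotone even for strong fields \cite{FP}.

We deal with multiplicities through an estimate for quadratic operator pencils which needs no spectral gap. The lack of monotonicity is the main difficulty in Theorem \ref{thm:main}. To overcome it, we approximate the pencil, with exponentially small error, by a matrix pencil of polynomial size. B\'ezout's theorem then shows that, at each scale, there are few energies near which $F$ can be irregular.

\subsection*{Structure of the paper}
Section \ref{s:motion} introduces the representations. In Section \ref{s:local} we prove Theorem \ref{thm:local} and a H\"older estimate. Section \ref{s:transversal} contains the estimate for pencils, and the proofs of Theorem \ref{thm:split} and Corollary \ref{cor:groups}. The algebraic approximation is carried out in Section \ref{s:algebraic}, and Theorem \ref{thm:main} is proved in Section \ref{s:change}. Section \ref{s:appendix} supplies an eigenvalue asymptotic, which is needed only for Theorem \ref{thm:split}(i).

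\subsection*{Notation}
The letters $C,c$ denote positive constants which may change from line to line. They depend only on $G$, $\opL$, the chosen quotient, and any subscripts shown. The same convention applies to $\lesssim$. In particular, exponents such as $C_k$ never depend on the multiplier.

\section{Motion groups and their representations}\label{s:motion}

From now on $G$ and $\opL$ are as in Theorem \ref{thm:main}. We first record a standard structural fact, whose solvable case is in \cite[Section 2]{MRT}.

\begin{prp}\label{prp:quotient}
The group $G$ has a motion quotient.
\end{prp}
\begin{proof}
Replace $G$ by a noncompact quotient of least dimension. It is amenable \cite{Gu}, and amenable connected semisimple Lie groups are compact. So its Lie algebra has a nonzero abelian ideal, and $G$ has nontrivial closed connected abelian normal subgroups. Let $V$ be one of least dimension.

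The maximal torus of $V$ is normal in $G$, and the quotient by it is noncompact, so this torus is trivial. Hence $V$ is a vector group, on which $G$ acts irreducibly. By minimality $G/V$ is compact, so $G$ is the semidirect product of $V$ and a compact connected group \cite[Chapter III, Theorem 2.3]{Ho}. It remains to choose an invariant inner product on $V$ and to divide by the kernel of the action of the compact factor.
\end{proof}

Fix a motion quotient, with group law $(x,g)(x',g')=(x+gx',gg')$. Let $w=\sum_j|v_j|^2>0$, and let $s$ be the least integer such that $V$ lies in the span of the brackets of length at most $s$ of the $(v_j,Y_j)$. For $\xi\in V$ the formula
\[
\pi_\xi(x,g)u(h)=e^{i\langle\xi,hx\rangle}u(hg)
\]
defines a unitary representation of $V\rtimes K$, and so of $G$, on $L^2(K)$. We have
\[
d\pi_\xi(\opL)=\sum_j(D_j+a_j^\xi)^2,\qquad D_j=-iY_j,\qquad a_j^\xi(h)=\langle\xi,hv_j\rangle.
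\]
Let $q_\xi(u)=\sum_j\|(D_j+a_j^\xi)u\|^2$ be the associated form, and $E(\xi)$ the bottom of its spectrum.

The $Y_j$ generate $\lie k$. So, if $\Delta_K$ is a nonnegative bi-invariant Laplacian on $K$, there is $\sigma>0$ such that \cite{Hor}
\begin{equation}\label{eq:subelliptic}
\|(1+\Delta_K)^{\sigma/2}u\|^2\lesssim q_0(u)+\|u\|^2.
\end{equation}
For a unit vector $\omega\in V$ and $z\in\CC$ we write
\[
H(z)=\sum_j(D_j+za_j^\omega)^2=H(0)+zB+z^2W,\qquad E_\omega(r)=E(r\omega).
\]
Here $0\leq W\leq w$ and $\|Bu\|\lesssim q_0(u)^{1/2}+\|u\|$. Therefore $H(z)$, on the domain of $H(0)$, is a self-adjoint holomorphic family of type (A) with compact resolvent, in the sense of \cite[Chapter VII]{Ka}. All our constants are uniform in $\omega$.

\begin{lem}\label{lem:E}
The function $E$ is continuous and even, and
\[
c\min\{|\xi|^2,|\xi|^{2/s}\}\leq E(\xi)\leq w|\xi|^2.
\]
\end{lem}
\begin{proof}
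For unit vectors $u$, the function $\xi\mapsto q_\xi(u)^{1/2}$ is $\sqrt w$-Lipschitz. Since $q_0(1)=0$ and $q_{-\xi}(\bar u)=q_\xi(u)$, only the lower bound needs proof.

Let $d(x)$ be the Carnot--Carath\'eodory distance of $(x,1)$ from the identity. By the ball-box theorem \cite{NSW} and subadditivity, $d(x)\lesssim\max\{|x|,|x|^{1/s}\}$. Integration along horizontal curves gives
\[
\int_K|e^{i\langle\xi,hx\rangle}-1|^2|u(h)|^2\,dh=\|\pi_\xi(x,1)u-u\|^2\leq d(x)^2q_\xi(u).
\]
The mean of the left-hand side over the ball $|x|\leq1/|\xi|$ is a positive constant times $\|u\|^2$, and the bound follows.
\end{proof}

We define
\[
\rho(\lambda)=\max\{r\geq0:E_\omega(r)\leq\lambda\},
\]
so that $E_\omega(\rho(\lambda))=\lambda$. For $T\geq2$ we also fix $b_T=CT^{s/2}\geq1$ such that
\begin{equation}\label{eq:bT}
E_\omega(r)\geq T+3\qquad\text{for }|r|\geq b_T.
\end{equation}

\begin{lem}\label{lem:Phi}
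The space $\Alg$ is an algebra, and it is stable under multiplication by polynomials. If $F\in\Alg$, then $\Phi(r)=F(H(r))$ is a norm-smooth function of $r\in\RR$, and $\|\Phi^{(k)}(r)\|\lesssim_{F,k}1$.
\end{lem}
\begin{proof}
By Proposition \ref{prp:LM}, $\Phi(r)=\pi_{r\omega}(\Kern_{F(\opL)})$. Each derivative in $r$ of $\pi_{r\omega}(x,g)$ produces a factor of size at most $|x|$, and $|x|$ is bounded by a multiple of the word length in $G$. This proves the claims on $\Phi$.

Since $\Sz(G)$ is a convolution algebra, $\Alg$ is an algebra. Finally, $\opL\Kern_{F(\opL)}\in\Sz(G)$ is the kernel of $\opL F(\opL)$, and its image under $\pi_{r\omega}$ is $H(r)F(H(r))$. Every $\lambda\geq0$ is an eigenvalue of some $H(r)$, so $\lambda F(\lambda)$ is bounded and belongs to $\Alg$.
\end{proof}

\section{Local structure of the multipliers}\label{s:local}

Fix $\omega$. By \cite[Chapter VII, Theorem 3.9]{Ka} there are real-analytic families of eigenvalues $\mu(r)$ and unit eigenvectors $u(r)$ of $H(r)$, defined for all $r\in\RR$, with $\mu(0)=0$. Since $\mu\geq E_\omega$, the function $\mu$ is proper. For $F\in\Alg$ the function $F(\mu(r))=\langle\Phi(r)u(r),u(r)\rangle$ is smooth. As $u(r)$ is a unit eigenvector of both $\Phi(r)$ and $\Phi(r)^*$,
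\begin{equation}\label{eq:lipschitz}
|(F\circ\mu)'(r)|=|\langle\Phi'(r)u(r),u(r)\rangle|\lesssim_F1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The kernel of $H(0)$ consists of the constants, so $\mu=E_\omega$ near $0$. By Lemma \ref{lem:E}, $\mu$ is there an analytic function of $r^2$ with nonzero derivative. Whitney's theorem on even functions \cite{Wh} shows that every $F\in\Alg$ is smooth on a fixed neighbourhood of $0$ in $\Rnon$. Every $F\in\Alg$ is also smooth near each regular value of $\mu$, and the critical values have no finite accumulation point.

Let $z>0$ be a critical value. The function $\mu-z$ changes sign at some point, near which it equals $t^m$ for a local coordinate $t$ and an odd integer $m$. So $F(z+t^m)$ is smooth near $t=0$ for all $F\in\Alg$. The Taylor series of these functions form a subalgebra $\mathcal R$ of $\CC[[t]]$. It contains $\CC[[t^m]]$, by the theorems of Borel and Hulanicki.

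The field extension $\CC((t^m))\subseteq\CC((t))$ is cyclic of degree $m$. The intermediate ring $\mathcal R[t^{-m}]$ is therefore a field, and equals $\CC((t^e))$ for a divisor $e$ of $m$. In particular $\mathcal R\subseteq\CC[[t^e]]$.

For odd $e$, a smooth function with Taylor series in $\CC[[t^e]]$ is a smooth function of $t^e$. Indeed this is clear for flat functions, and Borel's theorem reduces the claim to that case. So we may replace $m$ by $m/e$ and assume that $\mathcal R[t^{-m}]=\CC((t))$. Then, for some $n$, $\mathcal R$ contains $t^n,\dots,t^{n+m-1}$, and hence all of $t^n\CC[[t]]$. We put $z$ in $Z_\opL$ if this reduced $m$ is not $1$, and set $m_z=m$, $n_z=n$. This proves (i).

In (ii), a partition of unity and Hulanicki's theorem reduce us to functions $F$ supported near one point $z\in Z_\opL$. There is $F_1\in\Alg$ such that $F_1(z+t^{m_z})$ and $F(z+t^{m_z})$ have the same Taylor series. After multiplying by a cutoff, we may assume that $F_1$ is supported near $z$ too. Then $F-F_1$ is smooth and compactly supported, so $F\in\Alg$.
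\end{proof}

This argument gives no control as $z\to\infty$. The next lemma is a first quantitative substitute.

\begin{lem}\label{lem:holder}
For all $F\in\Alg$, $T\geq2$ and $\lambda,\lambda'\in[0,T]$,
\[
|F(\lambda')-F(\lambda)|\lesssim_FT^C|\lambda'-\lambda|^{1/T^C}.
\]
\end{lem}
\begin{proof}
We may assume that $\delta=\lambda'-\lambda\in(0,1)$. Let $b=b_T$, and choose an interval $J\subseteq[0,b]$ with $\mu(J)=[\lambda,\lambda']$. By \eqref{eq:lipschitz} it suffices to bound $|J|$.

Let $A=H(b)-\lambda\geq1$ and $X(z)=A^{-1/2}(H(z)-H(b))A^{-1/2}$. As forms, $H(0)+1\leq2H(b)+2wb^2+1\leq T^CA$. By \eqref{eq:subelliptic}, $(H(0)+1)^{-1/2}$ is in the Schatten class of some integer order $p$. Hence $\|X(z)\|_p\leq T^C$ for $|z-b|\leq2eb$.

The regularised determinant $\mathfrak d(z)=\det_p(I+X(z))$ is entire, and $\mathfrak d(b)=1$. It is the product of the factors $(1+x)\exp\sum_{l=1}^{p-1}(-x)^l/l$ over the eigenvalues $x$ of $X(z)$, and each factor has modulus at most $\exp(C|x|^p)$; see \cite[Chapter 9]{Si}. For $r\in J$ the vector $v=A^{1/2}u(r)$ satisfies
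\[
\|(I+X(r))v\|=|\mu(r)-\lambda|\,\|A^{-1}v\|\leq\delta\|v\|.
\]
So the self-adjoint operator $X(r)$ has an eigenvalue with $|1+x|\leq\delta$. Thus, for some $M=T^C$,
\[
|\mathfrak d(z)|\leq e^M\quad(|z-b|\leq2eb),\qquad|\mathfrak d(r)|\leq\delta e^M\quad(r\in J).
\]

By the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}, for $0<\eta<1$ the first bound implies that $|\mathfrak d|\geq(c\eta)^M$ on the disc $|z-b|\leq b$, outside discs whose radii add up to at most $4\eta b$. If $\eta=|J|/(16b)$, these discs do not cover $J$. Therefore $|J|\lesssim b\,\delta^{1/M}$.
\end{proof}

\section{Transversal energies}\label{s:transversal}

Let $0<t\leq1$. We say that $\lambda>0$ is \emph{$t$-transversal} if there are a unit vector $\omega$ and $r\geq0$ such that
\begin{equation}\label{eq:transversal}
E_\omega(r)=\lambda,\qquad E_\omega(r+t)\geq\lambda+6wt^2.
\end{equation}
This condition forces the roots of the pencil $H(z)-\lambda$ near $r$ to be real and of positive type, in the terminology of self-adjoint operator functions \cite{LLMT}. We combine this fact with almost analytic extensions, as in \cite{HS}.

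\begin{prp}\label{prp:transversal}
If $\lambda_0$ is $t$-transversal, then every $F\in\Alg$ is smooth near $\lambda_0$, and
\[
|F^{(k)}(\lambda_0)|\lesssim_{F,k,N}t^{-3k-1}(1+\lambda_0)^{-N}\qquad(k,N\in\NN).
\]
\end{prp}
\begin{proof}
Take $\omega,r$ as in \eqref{eq:transversal}, and put $b=r+t$. Let $\lambda$ be real with $|\lambda-\lambda_0|\leq wt^2$, and let $z=x+iy$ with $|z-r|<t$ and $y\neq0$. For a unit vector $u$ in the domain, $f(\zeta)=\langle H(\zeta)u,u\rangle-\lambda$ is a real polynomial of degree at most $2$, with $f(b)\geq5wt^2$. Interpolating at $z$ and $\bar z$, we get
\[
f(b)=\Re f(z)+\frac{b-x}{y}\Im f(z)+\langle Wu,u\rangle|b-z|^2\leq\frac{2t}{|y|}|f(z)|+4wt^2.
\]
So $|f(z)|\geq wt|y|/2$. The same holds at $\bar z$, and $H(z)^*=H(\bar z)$. Hence
\begin{equation}\label{eq:resolvent}
\|(H(z)-\lambda)^{-1}\|\leq\frac2{wt|y|}.
\end{equation}
By the analytic Fredholm theorem, $(H(z)-\lambda)^{-1}$ is meromorphic in $z$. By \eqref{eq:resolvent}, its poles in the disc $|z-r|<t$ are real and simple.

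Let $R_{x,\lambda}$ be the residue at a pole $x$, and let $\mathcal N=\ker(H(x)-\lambda)$. The Laurent expansion shows that $R_{x,\lambda}$ has range in $\mathcal N$, and that
\begin{equation}\label{eq:residue}
\langle H'(x)R_{x,\lambda}u,v\rangle=\langle u,v\rangle\qquad(u\in L^2(K),\ v\in\mathcal N).
\end{equation}
For a unit vector in $\mathcal N$ we have $f(x)=0$, so $(b-x)f'(x)\geq f(b)-w(b-x)^2>0$. Thus the form of $H'(x)$ is positive definite on $\mathcal N$. Taking $v=R_{x,\lambda}u$ in \eqref{eq:residue}, we find that $R_{x,\lambda}\geq0$.

Let $u_0$ be a unit vector in $\ker(H(r)-\lambda_0)$. Then $\langle H'(r)u_0,u_0\rangle\leq2\sqrt{w\lambda_0}$. By \eqref{eq:residue} and the Cauchy--Schwarz inequality for the form of $H'(r)$,
\begin{equation}\label{eq:lowerresidue}
1=|\langle H'(r)R_{r,\lambda_0}u_0,u_0\rangle|^2\leq2\sqrt{w\lambda_0}\,\langle R_{r,\lambda_0}u_0,u_0\rangle.
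\end{equation}

Fix a nonnegative $\theta\in C_c^\infty(-1/2,1/2)$ equal to $1$ near $0$. For $\Psi=I$ or $\Psi=\Phi$, put $\Psi_0(x)=\theta((x-r)/t)\Psi(x)$ and
\[
m_\Psi(\lambda)=\sum_x\langle\Psi_0(x)R_{x,\lambda}u_0,u_0\rangle,
\]
where $x$ runs over the poles. Since $\Phi(x)=F(\lambda)$ on $\mathcal N$, we have $m_\Phi=Fm_I$ near $\lambda_0$. By positivity and \eqref{eq:lowerresidue}, $m_I(\lambda_0)\gtrsim(1+\lambda_0)^{-1}$.

The function $\tilde\Psi(x+iy)=\theta(y/t)\sum_{l=0}^{k+1}\Psi_0^{(l)}(x)(iy)^l/l!$ is supported in the disc, and $\|\bar\partial\tilde\Psi\|\lesssim_{F,k}t^{-k-2}|y|^{k+1}$ by Lemma \ref{lem:Phi}. The Cauchy--Pompeiu formula gives
\[
m_\Psi(\lambda)=-\frac1\pi\iint\langle\bar\partial\tilde\Psi(z)(H(z)-\lambda)^{-1}u_0,u_0\rangle\,dx\,dy.
\]
By \eqref{eq:resolvent} we may differentiate $k$ times under the integral, and $|m_\Psi^{(k)}|\lesssim_{F,k}t^{-2k-1}$. So $F=m_\Phi/m_I$ is smooth near $\lambda_0$, and $|F^{(k)}(\lambda_0)|\lesssim_{F,k}t^{-3k-1}(1+\lambda_0)^{k+1}$. To conclude, apply this to $(1+\lambda)^MF(\lambda)$ with $M$ large.
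\end{proof}

In part (i) of the next proof we deduce monotonicity from a leading-order asymptotic. This follows an idea used by Fournais and Helffer \cite{FH} for magnetic Laplacians.

\begin{proof}[Proof of Theorem \ref{thm:split}]
(i) Since $\opL$ is split, each $D_j$ and each $a_j^\xi$ is a linear combination of the $D_l+a_l^\xi$, with coefficients independent of $\xi$. So there is $C_0$ such that
\begin{equation}\label{eq:split}
\sum_j\bigl(\|D_ju\|^2+\|a_j^\xi u\|^2\bigr)\leq C_0\,q_\xi(u).
\end{equation}
Let $E_*(r)=\min_{|\xi|=r}E(\xi)$. By Proposition \ref{prp:asymptotic} below, $r^{-2/s}E_*(r)$ has a finite positive limit as $r\to\infty$. Fix $\beta>1$ so close to $1$ that $\gamma=1-C_0(1-1/\beta)^2$ satisfies $\gamma\beta^{2/s}>1$.

For large $\lambda$, choose $r,\omega$ with $\lambda=E_*(r)=E_\omega(r)$, and put $b=\beta r$. Let $\|u\|=1$, $f(x)=q_{x\omega}(u)$, $0<t\leq1$ and $\vartheta=t/(b-r)\leq1$. By \eqref{eq:split}, $b^2\langle Wu,u\rangle\leq C_0f(b)$. Hence
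\begin{align*}
f(r+t)&=(1-\vartheta)f(r)+\vartheta f(b)-\vartheta(1-\vartheta)(b-r)^2\langle Wu,u\rangle\\
&\geq(1-\vartheta)\lambda+\vartheta\gamma E_*(\beta r)\geq\lambda+ct\lambda/r.
\end{align*}
So every large $\lambda$ is $t$-transversal with $t=c\lambda^{-s/2}$. By Proposition \ref{prp:transversal}, all $F\in\Alg$ are smooth and satisfy the Schwartz estimates on a fixed half-line. In view of Theorem \ref{thm:local}(ii), $Z_\opL$ is finite.

If $Z_\opL$ is empty, take $p(t)=t$. Otherwise let $z_1<\dots<z_n$ be its points, and consider
\[
p(t)=\int_0^tQ(x)\prod_{l=1}^n(x-l)^{m_{z_l}-1}\,dx,
\]
where $Q$ is a polynomial that is positive on $\RR$. As $Q$ varies, the vectors $(p(l)-p(l-1))_{l=1}^n$ form a convex cone. By the Weierstrass theorem its closure contains the coordinate vectors, so the cone contains the open positive orthant. We can therefore choose $Q$ with $p(l)=z_l$ for all $l$.

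Near $l$, the function $p-z_l$ is the $m_{z_l}$th power of a local coordinate, and $p$ has no other real critical points. So $F\circ p\in\Sz(\Rnon)$ for all $F\in\Alg$. Conversely, let $f\in\Sz(\Rnon)$ vanish to order $n_{z_l}$ at each $l$. Then $f\circ p^{-1}$ is the sum of a Schwartz function and a function as in Theorem \ref{thm:local}(ii), so it lies in $\Alg$. The image of $\Alg$ thus contains a closed subspace of finite codimension, and (i) follows.

(ii) The operator $B$ depends linearly on $\sum_jY_j\otimes v_j$, so it vanishes. Hence $E_\omega(r)$ is an infimum of nondecreasing affine functions of $r^2$, and so it is concave in $r^2$. Given $\lambda>0$, let $r=\rho(\lambda)$ and $b=\rho(\lambda+1)+1$. For $0<t\leq1$, concavity gives
\[
E_\omega(r+t)-\lambda\geq\frac{(r+t)^2-r^2}{b^2-r^2}\geq\frac{2rt}{b^2}.
\]
So $\lambda$ is $t$-transversal with $t=\min\{1,r/(3wb^2)\}$. By Lemma \ref{lem:E}, $t\gtrsim\lambda^{-s}$ for $\lambda\geq1$. Now \eqref{st:A} follows from Proposition \ref{prp:transversal} and the smoothness at $0$ in Theorem \ref{thm:local}.
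\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
We show that every sub-Laplacian on $G$ is decoupled. This is clear if $K$ is trivial, so assume it is not. Let $(v_{j1},\dots,v_{jm},Y_j)$ be the image of $X_j$. For $\alpha\in\RR^m\setminus\{0\}$ and $x_0\in V$, the map
\[
(x_1,\dots,x_m,g)\mapsto\Bigl(\sum_l\alpha_lx_l+x_0-gx_0,\ g\Bigr)
\]
gives a motion quotient of $G$, in which $v_j=\sum_l\alpha_lv_{jl}-Y_jx_0$.

The equation $\sum_jY_j\otimes v_j=0$ is a homogeneous linear system of $\dim K\dim V$ equations in the $m+\dim V$ unknowns $(\alpha,x_0)$. By hypothesis it has a nonzero solution. If $\alpha=0$, then $\sum_jY_j^2x_0=0$, so $Y_jx_0=0$ for all $j$. Then $K$ fixes $x_0\neq0$, which is impossible. Hence $\alpha\neq0$.
\end{proof}

\section{Approximation by algebraic curves}\label{s:algebraic}

We return to an arbitrary sub-Laplacian and fix $\omega$. Let $T\geq2$ and $\nu\geq1$ be integers, and put $b=b_T$.

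\begin{lem}\label{lem:truncation}
There is a subspace $P\subseteq C^\infty(K)$, containing the constants, with $\dim P\leq(T+\nu)^C$ and the following property. Let $\tilde H(r)$ be the compression of $H(r)$ to $P$, and $\tilde E(r)$ its lowest eigenvalue. Then, for $|r|\leq b$ and $u\in\ker(\tilde H(r)-\tilde E(r))$,
\begin{equation}\label{eq:truncation}
\tilde E(r)\leq E_\omega(r)+2^{-\nu},\qquad\|(H(r)-\tilde E(r))u\|\leq2^{-\nu}\|u\|.
\end{equation}
\end{lem}
\begin{proof}
Choose an invariant inner product on $\lie k$ for which the weights of $V$ have norm at most $1$. Let $P_n$ be the span of the matrix coefficients of the irreducible representations of $K$ whose highest weight has norm at most $n$. Then $\dim P_n\leq(n+2)^C$, and the projection onto $P_n$ commutes with the $D_j$. Weights add under tensor products, so $a_j^\omega P_n\subseteq P_{n+1}$.

Let $\kappa\in(0,1)$ be a small constant. By \eqref{eq:subelliptic} there is $n_0\leq T^{C_\kappa}$ such that, for $v\perp P_{n_0}$ in the form domain and $|r|\leq b$,
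\[
b\|v\|\leq\kappa\,q_0(v)^{1/2},\qquad\text{and hence}\qquad\|(rB+r^2W)v\|\leq Cb\,q_0(v)^{1/2}.
\]

Let $N\geq n_0+2$. Let $u$ be a unit ground state either of $H(r)$ or of its compression to $P_N$. Its eigenvalue $\lambda$ is at most $wb^2$, and $q_0(u)\leq4wb^2$. Write $u_n$ for the projection of $u$ onto $P_n^\perp$. Pairing the eigenvalue equation with $u_n$, we get for $n\geq n_0+2$
\[
q_0(u_n)=\lambda\|u_n\|^2-\langle(rB+r^2W)u_{n-2},u_n\rangle\leq C\kappa\,q_0(u_{n-2}).
\]
Fix $\kappa$ so that $C\kappa\leq1/16$. Then $q_0(u_n)^{1/2}\lesssim b2^{n_0-n}$ and $\|u_n\|\lesssim2^{n_0-n}$ for $n\geq n_0$.

If $u$ is a ground state of $H(r)$, then $u-u_N\in P_N$, and
\[
q_{r\omega}(u-u_N)-\lambda\|u-u_N\|^2=q_{r\omega}(u_N)-\lambda\|u_N\|^2\lesssim b^24^{n_0-N}.
\]
If $u$ is a ground state of the compression, then $(H(r)-\lambda)u$ is the projection of $(rB+r^2W)u_{N-2}$ onto $P_N^\perp$, so its norm is $\lesssim b^22^{n_0-N}$. It suffices to take $P=P_N$ with $N=n_0+\nu+\lceil C\log T\rceil$.
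\end{proof}

Note that $\tilde E(0)=0$ and that $\tilde E\geq E_\omega$ on $\RR$. For $0\leq\lambda\leq T+2$, put
\[
\tilde\rho(\lambda)=\max\{r\geq0:\tilde E(r)\leq\lambda\}\in[0,b).
\]
Let $S(\lambda)$ be the orthogonal projection onto $\ker(\tilde H(\tilde\rho(\lambda))-\lambda)$, divided by its rank. We regard $S(\lambda)$ as a matrix in a fixed orthonormal basis of $P$.

The next proof subdivides at the zeros of derivatives, a device taken from the reparametrisation lemma of Yomdin and Gromov \cite{Yo,Gr}.

\begin{lem}\label{lem:bezout}
There is a set $\Lambda\subseteq[0,T+2]$, containing both endpoints, with $\#\Lambda\leq(T+\nu)^C$ and the following property. If $f$ is $\tilde\rho/b$, or the real or imaginary part of an entry of $S$, then $f$ is real-analytic off $\Lambda$, and
\[
|f^{(k)}(\lambda)|\leq(2k)^k\dist(\lambda,\Lambda)^{-k}\qquad(1\leq k\leq\nu).
\]
\end{lem}
\begin{proof}
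Let $n=\dim P$, and expand the determinant and the adjugate as
\[
\det(\tilde H(r)-\lambda+\tau)=\sum_lc_l(r,\lambda)\tau^l,\qquad\adj(\tilde H(r)-\lambda+\tau)=\sum_lA_l(r,\lambda)\tau^l.
\]
The coefficients are polynomials of degree at most $2n$, and the $c_l$ are real. At a real zero of $c_0$, the dimension of $\ker(\tilde H(r)-\lambda)$ is the least $l$ with $c_l\neq0$. The projection onto this kernel is $\lim_{\tau\to0}\tau(\tilde H(r)-\lambda+\tau)^{-1}=A_{l-1}/c_l$.

By \eqref{eq:bT}, the real zeros of $c_0$ with $\lambda\leq T+2$ satisfy $|r|<b$. So we can ignore the factors of $c_0$ that do not involve $r$. Let $p$ be any other irreducible factor of $c_0$ in $\RR[r,\lambda]$. Differentiation along the curve $p=0$ is given by $\partial=\partial_\lambda-(\partial_\lambda p/\partial_rp)\partial_r$. Consider the quotients $a/c$ given by $r/1$ and by the real and imaginary parts of the entries of the $A_{l-1}/c_l$. By induction,
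\[
\partial^k(a/c)=\frac{a_k}{c^{k+1}(\partial_rp)^{2k}},\qquad\deg a_k\leq Cn(k+1).
\]
List the polynomials $\partial_rp$, the other irreducible factors of $c_0$, all the $c_l$, and all the $a_k$ with $k\leq\nu+1$. By B\'ezout's theorem, each of them either is divisible by $p$, or has at most $Cn^2\nu$ zeros in common with $p$. Collect the real common zeros in the second case, for all $p$. Let $\Lambda$ consist of their $\lambda$-coordinates in $[0,T+2]$, together with $0$ and $T+2$. Then $\#\Lambda\leq(T+\nu)^C$.

Let $I$ be a component of $[0,T+2]\setminus\Lambda$. The real curve $c_0=0$ projects onto $I$ by a proper local diffeomorphism, so over $I$ it is a disjoint union of analytic graphs. The highest one is the graph of $\tilde\rho$, and it lies on a single curve $p=0$. On this graph each listed polynomial vanishes identically or nowhere. So the rank of $S$ is constant on $I$, each $f$ is analytic on $I$, and none of $f',\dots,f^{(\nu+1)}$ changes sign there.

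It follows that $|f^{(k)}|$ is monotone on $I$ for $k\leq\nu$. If $\lambda\in I$ and $\delta<\dist(\lambda,\Lambda)$, then $|f^{(k)}|\geq|f^{(k)}(\lambda)|$ on one of $[\lambda-\delta,\lambda]$ and $[\lambda,\lambda+\delta]$. The $k$th finite difference of $f$ on this interval, with step $\delta/k$, gives $(\delta/k)^k|f^{(k)}(\lambda)|\leq2^k\sup|f|\leq2^k$.
\end{proof}

We now take $\nu=C_1T^2$, where $C_1$ is a large integer constant, and write $\Lambda_T$ for the resulting set. Thus $\#\Lambda_T\leq T^C$.

\begin{prp}\label{prp:scale}
Let $\lambda_0\in[0,T]$, $2^{-T}\leq\delta\leq1$ and $\dist(\lambda_0,\Lambda_T)\geq\delta$. Then every $F\in\Alg$ is smooth near $\lambda_0$, and
\[
|F^{(k)}(\lambda_0)|\lesssim_{F,k}T^{C_k}\delta^{-k}\qquad(k\in\NN).
\]
\end{prp}
\begin{proof}
We first prove a crude bound. By \eqref{eq:truncation}, $\tilde\rho(\lambda)\leq\rho(\lambda)\leq\tilde\rho(\lambda+2^{-\nu})$ for $\lambda\leq T+1$. By Lemma \ref{lem:bezout}, $|\tilde\rho'(\lambda)|\leq8b/\delta$ for $|\lambda-\lambda_0|\leq3\delta/4$. Put $t=c\delta/b$ with $c$ small, and choose $C_1$ so large that $2^{-\nu}\leq wt^2$ for all admissible $T$ and $\delta$. For $|\lambda-\lambda_0|\leq\delta/2$ we then have
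\[
\rho(\lambda+6wt^2)-\rho(\lambda)\leq\tilde\rho(\lambda+7wt^2)-\tilde\rho(\lambda)\leq56\,wt^2b/\delta<t.
\]
So \eqref{eq:transversal} holds with $r=\rho(\lambda)$. By Proposition \ref{prp:transversal}, $F$ is smooth near each such $\lambda$, and
\begin{equation}\label{eq:crude}
|F^{(k)}(\lambda)|\lesssim_{F,k}2^{C_kT}\qquad(|\lambda-\lambda_0|\leq\delta/2).
\end{equation}
This proves the proposition when $\nu\leq k$, since $T$ is then bounded in terms of $k$. So let $k<\nu$.

For $|\lambda-\lambda_0|\leq\delta/4$, define $\tilde F(\lambda)=\tr\bigl(\Phi(\tilde\rho(\lambda))S(\lambda)\bigr)$. By Lemmas \ref{lem:Phi} and \ref{lem:bezout},
\begin{equation}\label{eq:model}
|\tilde F^{(l)}(\lambda)|\lesssim_{F,l}T^{C_l}\delta^{-l}\qquad(l\leq k+1).
\end{equation}
For the same $\lambda$, \eqref{eq:crude} and the boundedness of $F$ give $|F(\lambda')-F(\lambda)|\lesssim_F2^{CT}|\lambda'-\lambda|$ for all $\lambda'\geq0$. Let $r=\tilde\rho(\lambda)$, so that $\tilde E(r)=\lambda$, and let $u$ be a unit vector in the range of $S(\lambda)$. By the spectral theorem and \eqref{eq:truncation},
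\[
\|(\Phi(r)-F(\lambda))u\|\lesssim_F2^{CT}\|(H(r)-\lambda)u\|\leq2^{CT-\nu}.
\]
Therefore $|F(\lambda)-\tilde F(\lambda)|\lesssim_F2^{CT-\nu}$.

We use the elementary inequality
\begin{equation}\label{eq:interpolation}
|f^{(k)}(x)|\lesssim_k\tau^{-k}\sup_{[x,x+\tau]}|f|+\tau\sup_{[x,x+\tau]}|f^{(k+1)}|.
\end{equation}
Apply it to $f=F-\tilde F$ at $x=\lambda_0$, with $\tau=2^{-C_k'T}$ and $C_k'$ large. By \eqref{eq:crude} and \eqref{eq:model},
\[
|(F-\tilde F)^{(k)}(\lambda_0)|\lesssim_{F,k}2^{C_kT-T^2}+1\lesssim_k1.
\]
Together with \eqref{eq:model}, this gives the result.
\end{proof}

The H\"older estimate turns the polynomial loss in this proposition into a gain.

\begin{cor}\label{cor:gain}
Let $R\geq2$ and $\ell\geq0$ be integers. If $\lambda\in[R-2,R-1]$ and $\dist(\lambda,\Lambda_{R+\ell})\geq2^{-\ell}$, then, for all $F\in\Alg$, $k\geq1$ and $N\in\NN$,
\[
|F^{(k)}(\lambda)|\lesssim_{F,k,N}(R+\ell)^{-N}2^{k\ell}.
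\]
\end{cor}
\begin{proof}
On $[\lambda,\lambda+2^{-\ell-1}]$, Proposition \ref{prp:scale} and Lemma \ref{lem:holder} give, for every $M$,
\[
|F^{(k+1)}|\lesssim_{F,k}(R+\ell)^{C_k}2^{(k+1)\ell},\qquad|F-F(\lambda)|\lesssim_FR^C2^{-\ell/R^C}\lesssim_MR^{C_M}(1+\ell)^{-M}.
\]
Apply \eqref{eq:interpolation} to $F-F(\lambda)$ with $\tau=2^{-\ell-1}(1+\ell)^{-N-C_k}$, and take $M$ large in terms of $k$ and $N$. We obtain
\[
|F^{(k)}(\lambda)|\lesssim_{F,k,N}R^{C_{k,N}}(1+\ell)^{-N}2^{k\ell}.
\]
The exponent $C_{k,N}$ does not depend on $F$. So we may apply this to the product of $F$ with a high power of $1+\lambda$, and conclude by the Leibniz rule.
\end{proof}

\section{Construction of the change of variable}\label{s:change}

We now stretch the half-line near the sets $\Lambda_{R+\ell}$, by a factor slightly smaller than $2^\ell$. These sets have so few points that the added length is summable.

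\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with \eqref{eq:integral}. To $\lambda\in[R-2,R-1]$ assign the least $\ell$ such that $\dist(\lambda,\Lambda_{R+\ell})\geq2^{-\ell}$. Such an $\ell$ exists for almost all $\lambda$, and the points with a given $\ell$ form a set of measure $\lesssim(R+\ell)^C2^{-\ell}$. On this set, $|F^{(k)}|^{1/k}\lesssim_{F,k,M}(R+\ell)^{-M}2^\ell$ for every $M$, by Corollary \ref{cor:gain}. Summing over $R$ and $\ell$ gives \eqref{eq:integral}.

\emph{Definition of $\psi$.} Fix $\lambda_*\in(0,1/2)$ with $Z_\opL\cap[0,\lambda_*]=\emptyset$. Let $A$ be a large integer with $4\cdot2^{-A}<\lambda_*$, and put $\ell_R=\lceil A\log_2R\rceil$ for integers $R\geq2$. For $\ell\geq\ell_R$, let
\[
B_{R,\ell}=\{\lambda\in[R-2,R-1]:\lambda\geq\lambda_*,\ \dist(\lambda,\Lambda_{R+n})<2^{-n}\text{ for }\ell_R\leq n\leq\ell\}.
\]
Let $\Omega$ be the union over $R$ of the open $4\cdot2^{-\ell_R}$-neighbourhoods of the sets $B_{R,\ell_R}$. Then $\Omega\subseteq(0,\infty)$, and $|\Omega|\leq10\sum_R(R+\ell_R)^CR^{-A}$. We fix $A$ so large that $|\Omega|<\varepsilon$. From now on constants may depend on $A$.

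Choose smooth functions $0\leq\chi_{R,\ell}\leq1$, equal to $1$ within distance $2^{-\ell}$ of $B_{R,\ell}$ and to $0$ beyond distance $2^{1-\ell}$, with $|\chi_{R,\ell}^{(k)}|\lesssim_k2^{k\ell}$. Since the $B_{R,\ell}$ decrease with $\ell$,
\begin{equation}\label{eq:nested}
\chi_{R,\ell}=1\quad\text{on }\supp\chi_{R,\ell+1}.
\end{equation}
Let $\eta$ be a smooth probability density supported in $[-1,1]$, and $\eta_R(x)=2^{\ell_R}\eta(2^{\ell_R}x)$. For a large integer $M\geq A$, put
\[
g_R=\sum_{\ell\geq\ell_R}2^\ell(R+\ell)^{-M}\chi_{R,\ell}.
\]
Then $\|g_R\|_1\leq6\sum_{\ell\geq0}(R+\ell)^{C-M}$. So we can fix $M$ such that $0\leq g_R*\eta_R\leq1/4$ for all $R$. Define
\[
\phi(\lambda)=\lambda+\sum_R\int_{-\infty}^\lambda(g_R-g_R*\eta_R).
\]
The $R$th integral vanishes when $\dist(\lambda,B_{R,\ell_R})>3\cdot2^{-\ell_R}$, since the primitive of $g_R$ is then constant within distance $2^{-\ell_R}$ of $\lambda$. So $\phi$ is the identity off $\Omega$, and at most two values of $R$ contribute near any point. The function $\phi$ is locally absolutely continuous, with $\phi'\geq1/2+\sum_Rg_R$ almost everywhere. Hence $\psi=\phi^{-1}$ is a Lipschitz increasing bijection of $\Rnon$. It satisfies (ii), and so $|\psi(\lambda)-\lambda|<\varepsilon$ everywhere.

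\emph{Estimates.} The set $\Gamma=\bigcup_R\bigcap_\ell\supp\chi_{R,\ell}$ is closed and null, and $\phi$ is smooth off $\Gamma$. For $\lambda\in[R-2,R-1]\setminus\Gamma$, let $J$ be the largest among $\ell_R$ and the indices $\ell$ such that $\lambda\in\supp\chi_{R',\ell}$ for some $R'$. Only indices with $|R'-R|\leq1$ occur. By \eqref{eq:nested}, either $\chi_{R',J-1}(\lambda)=1$ for such an $R'$, or $2^J\lesssim R^A$. In both cases,
\[
\phi'(\lambda)\gtrsim2^J(R+J)^{-M},\qquad|\phi^{(k)}(\lambda)|\lesssim_k2^{kJ}\quad(k\geq1).
\]
So $\beta=1/\phi'$ satisfies $|\beta^{(k)}(\lambda)|\lesssim_k(R+J)^{M(k+1)}2^{(k-1)J}$. For any $f$ that is smooth near $\lambda$, we have $(f\circ\psi)^{(k)}\circ\phi=(\beta\,\partial_\lambda)^kf$. Thus, for $k\geq1$,
\begin{equation}\label{eq:chain}
|(f\circ\psi)^{(k)}(\phi(\lambda))|\lesssim_k(R+J)^{2Mk}\sum_{l=1}^k2^{-lJ}|f^{(l)}(\lambda)|.
\end{equation}

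Let $F\in\Alg$. By the choice of $J$, $\lambda\notin B_{R,J+1}$. If $\lambda\geq\lambda_*$, then Corollary \ref{cor:gain} applies with some $\ell\leq J+1$. So $F$ is smooth near $\lambda$ and, for $l\geq1$,
\[
|F^{(l)}(\lambda)|\lesssim_{F,l,N}(R+\ell)^{-N}2^{l\ell}\lesssim_{l,N}(R+J)^{-N}2^{lJ}.
\]
The last bound also holds if $\lambda<\lambda_*$, because $F$ is smooth on $[0,\lambda_*]$. Applying \eqref{eq:chain} to $F$ and to the identity, we get, for $k\geq1$ and all $N$,
\begin{equation}\label{eq:final}
|(F\circ\psi)^{(k)}(\phi(\lambda))|\lesssim_{F,k,N}(R+J)^{-N},\qquad|\psi^{(k)}(\phi(\lambda))|\lesssim_k(R+J)^{2Mk}2^{-J}.
\end{equation}

\emph{Smoothness across $\phi(\Gamma)$.} The set $\phi(\Gamma)$ is closed and null. Let $f$ be $\psi$ or $F\circ\psi$. By \eqref{eq:nested}, $J\to\infty$ as $\lambda$ tends to a point of $\Gamma$. So, by \eqref{eq:final}, each $f^{(k)}$ with $k\geq1$ extends by zero on $\phi(\Gamma)$ to a continuous function $f_k$.

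The function $f$ is continuous, and by Theorem \ref{thm:local} it is locally Lipschitz off a discrete set. Hence it is a primitive of $f_1$. For $k\geq1$, the function $f_k$ vanishes on $\phi(\Gamma)$, and the mean value theorem on the complementary intervals shows that $f_k'=f_{k+1}$ everywhere. So $f$ is smooth, and (i) and (iii) follow from \eqref{eq:final} and the rapid decay of $F$ (Lemma \ref{lem:Phi}).
\end{proof}

\section{Appendix: The lowest eigenvalue in the split case}\label{s:appendix}

Here we prove the asymptotic used in Theorem \ref{thm:split}(i). The method is the usual combination of nilpotent approximation \cite{RS} and localisation; compare \cite{HM} for magnetic Laplacians.

\begin{prp}\label{prp:asymptotic}
Suppose that the span of the $(v_j,Y_j)$ contains all the $(v_j,0)$, and let $E_*(r)=\min_{|\xi|=r}E(\xi)$. Then $r^{-2/s}E_*(r)$ has a finite positive limit as $r\to\infty$.
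\end{prp}
\begin{proof}
We may assume that $K$ is nontrivial. The brackets of length at most $l$ span a space of the form $V_l\oplus\lie k_l$. Here $V_l$ is spanned by the vectors $Y_{j_1}\cdots Y_{j_p}v_j$ with $p<l$. We have $V_s=V$ and $\lie k_nV_l\subseteq V_{n+l}$. Let $\delta_\epsilon$ be multiplication by $\epsilon^l$ on $V_l\ominus V_{l-1}$, and on a fixed complement of $\lie k_{l-1}$ in $\lie k_l$. Write $\zeta_l$ for the component of $\zeta\in V$ in $V_l\ominus V_{l-1}$.

Use the coordinates $y\mapsto\exp(\delta_\epsilon y)$, $y\in\lie k$, near the identity of $K$. As $\epsilon\to0$, the suitably normalised Haar density tends to $1$ locally uniformly. The fields $\epsilon Y_j$ become fields $Y_j^\epsilon$, which converge in $C^\infty_{\mathrm{loc}}$ to the generators $Y_j^0$ of a stratified group. If $\xi=\delta_\epsilon^{-1}\zeta$, then $\epsilon a_j^\xi$ becomes
\[
\alpha_j^\epsilon(\zeta,y)=\bigl\langle\zeta,\exp\bigl(\delta_\epsilon^{-1}\circ(\delta_\epsilon y)\circ\delta_\epsilon\bigr)v_j\bigr\rangle.
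\]
The endomorphism in the exponent is polynomial in $\epsilon$. So $\alpha_j^\epsilon$ converges in $C^\infty_{\mathrm{loc}}$ to a function $\alpha_j^0$, which is linear in $\zeta$ and analytic in $y$. Moreover
\[
Y^0_{j_1}\cdots Y^0_{j_p}\alpha_j^0(\zeta,0)=\langle\zeta_{p+1},Y_{j_1}\cdots Y_{j_p}v_j\rangle.
\]
Hence, for $\zeta\neq0$, the common zeros of the $\alpha_j^0(\zeta,\cdot)$ form a null set.

Put $q^\epsilon_\zeta(u)=\sum_j\|(-iY_j^\epsilon+\alpha_j^\epsilon(\zeta,\cdot))u\|^2_{L^2(\lie k)}$, and
\[
e_0=\inf\{q_\zeta^0(u):|\zeta_s|=1,\ u\in C_c^\infty(\lie k),\ \|u\|=1\}.
\]
We show that the limit equals $e_0$. It is then positive by Lemma \ref{lem:E}.

Given $\zeta,u$ as in the infimum, choose $\epsilon$ with $|\delta_\epsilon^{-1}\zeta|=r$. Then $\epsilon^sr\to1$. Using $u$ as a test function, we get $\limsup\epsilon^2E_*(r)\leq q^0_\zeta(u)$. Thus $\limsup r^{-2/s}E_*(r)\leq e_0$.

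For the lower bound, fix $\gamma>0$. By homogeneity there is a real $\chi\in C_c^\infty(\lie k)$ with $\sum_j\|Y_j^0\chi\|^2<\gamma\|\chi\|^2$. Let $\epsilon=r^{-1/s}$, and let $\chi_\epsilon$ be the function on $K$ corresponding to $\chi$, normalised in $L^2(K)$. Take $|\xi|=r$ and a unit vector $u$ with $q_\xi(u)=E_*(r)$. Then
\[
\int_Kq_\xi(\chi_\epsilon(g^{-1}\cdot)u)\,dg=E_*(r)+\sum_j\|Y_j\chi_\epsilon\|^2,\qquad\int_K\|\chi_\epsilon(g^{-1}\cdot)u\|^2\,dg=1.
\]
So, for large $r$, some $\chi_\epsilon(g^{-1}\cdot)u$ has Rayleigh quotient at most $E_*(r)+\gamma\epsilon^{-2}$. Translating it to the identity replaces $\xi$ by $g^{-1}\xi$. In coordinates we obtain a unit vector $u_r\in L^2(\lie k)$ supported in $\supp\chi$, and a vector $\zeta^r=\delta_\epsilon g^{-1}\xi$, with
\[
q^\epsilon_{\zeta^r}(u_r)\leq r^{-2/s}E_*(r)+\gamma+o(1).
\]

By \eqref{eq:split}, the functions $Y_j^\epsilon u_r$ and $\alpha_j^\epsilon(\zeta^r,\cdot)u_r$ are bounded in $L^2$. The subelliptic estimate for the $Y_j^\epsilon$ holds uniformly for small $\epsilon$, since these fields converge smoothly to a bracket-generating system. So there is a sequence $r\to\infty$ that realises $\liminf r^{-2/s}E_*(r)$, along which $u_r\to u_\infty$ in $L^2$, with $\|u_\infty\|=1$.

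If the $\zeta^r$ were unbounded, a limit point $\zeta'$ of $\zeta^r/|\zeta^r|$ would satisfy $\alpha_j^0(\zeta',\cdot)u_\infty=0$ for all $j$, which is impossible. So we may assume that $\zeta^r\to\zeta$. Then $|\zeta_s|=\lim\epsilon^s|\delta_\epsilon^{-1}\zeta^r|=1$. By Friedrichs' lemma and weak lower semicontinuity,
\[
e_0\leq q_\zeta^0(u_\infty)\leq\liminf_{r\to\infty}r^{-2/s}E_*(r)+\gamma.
\]
Since $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
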